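\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\re}{\operatorname{Re}}
\allowdisplaybreaks

\begin{document}

\title[Optimal Smoothing for the Zakharov \& KGS Systems]{Optimal Smoothing for the Zakharov \& Klein-Gordon-Schr\"odinger Systems on Euclidean Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact number of derivatives gained by the nonlinear part of the Zakharov and Klein-Gordon-Schr\"odinger flows on $\R^d$, $d\ge2$. For the Zakharov system the result covers the full known range of well-posedness. Any larger gain fails for generic small data. We also decide whether the optimal exponents are attained, except for the wave exponent on one boundary segment. The main tool is a Stein--Tomas estimate for the Schr\"odinger equation with weights that move at unit speed. It also gives local well-posedness of the three-dimensional Zakharov system in the critical space $L^2\times H^{-1/2}\times H^{-3/2}$, without smallness or symmetry assumptions.
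\end{abstract}

\maketitle

\section{Introduction}

This paper is about the gain of regularity in the Zakharov system
\begin{equation}\label{eq:Z}
iu_t+\Delta u=nu,\qquad n_{tt}-\Delta n=\Delta|u|^2,
\end{equation}
which describes Langmuir waves in a plasma \cite{Zak}, and in the Klein-Gordon-Schr\"odinger (KGS) system
\begin{equation}\label{eq:KGS}
iu_t+\Delta u=nu,\qquad n_{tt}+(1-\Delta)n=-|u|^2,
\end{equation}
which couples a nucleon field $u$ to a meson field $-n$. In both cases $x\in\R^d$ with $d\ge2$, the function $n$ is real, and
\[
(u,n,n_t)|_{t=0}=(u_0,n_0,n_1)\in H^s\times H^r\times H^{r-1}.
\]

A local theory for \eqref{eq:Z} in all dimensions was given in \cite{GTV}. The space $L^2\times H^{-1/2}\times H^{-3/2}$ was reached for $d=2$ in \cite{BHHT}, and was approached for $d=3$ in \cite{BH}. For $d\ge4$, Candy, Herr and Nakanishi \cite{CHN} found the exact set of $(s,r)$ for which there is an analytic flow. For $d\le3$, Sanwal \cite{San} obtained the interior of the corresponding set; see also \cite{CW}. The critical point $(0,-\frac12)$ in three dimensions is listed as open in \cite{San}. Kato and Kinoshita have treated small radial data at that point; see the account in \cite{Wang}. For \eqref{eq:KGS} with $d=2,3$, Pecher \cite{P1,P2} proved well-posedness when $s>-\frac14$, $r>-\frac12$, $r-2s<\frac32$ and $r-2<s<r+1$.

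Compaan \cite{C} showed that the difference between the nonlinear and linear flows lies in $H^{s+\alpha}\times H^{r+\beta}\times H^{r+\beta-1}$ for certain positive $\alpha,\beta$. For the Zakharov system with $d\ge3$ and $s$ between $r$ and $r+1$, her conditions are
\begin{equation}\label{eq:old}
\alpha<\min\{\tfrac12,\ r-s+1,\ r+2-\tfrac d2\},\qquad
\beta<\min\{s-r,\ 2s-r-\tfrac{d-2}2\}.
\end{equation}
For KGS the bound on $\beta$ is larger by two. Erdo\u{g}an and Tzirakis \cite{ET} later obtained smoothing for the Zakharov system on a half-plane, again with $\alpha<r-s+1$ and $\beta<s-r$.

We show that the bounds $r-s+1$ and $s-r$ can each be raised by a full derivative, and that the strict inequalities can usually be made non-strict. One new constraint appears: $\beta\le1$ for \eqref{eq:Z} and $\beta\le3$ for \eqref{eq:KGS}. It comes from a cubic interaction. We then prove that the resulting exponents are optimal for the solutions themselves, and not only for an iteration scheme.

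The new ingredient is the following. The energy density of a wave obeys a continuity equation with speed at most one, so it is a superposition of point masses moving on Lipschitz curves (compare \cite[Chapter 8]{AGS}). A high-frequency Schr\"odinger wave moves much faster. We show that on a unit time interval Stein's proof of the Stein--Tomas theorem \cite{St}, in the weighted form used in \cite{FS}, survives this motion of the weight. The classical weighted estimates, such as those of \cite{RV}, involve the supremum of the weight in time, which for a wave costs derivatives. Our estimate controls all resonant interactions without loss. For the other interactions we adapt three known devices: the intersection of $V^2$ with an $L^2_t$-based norm \cite{KT}, regularity in time \cite{OT,CHN}, and a normal form \cite{GN,BGHN}.

Section \ref{notation} defines the function spaces, and Section \ref{statements} states the results. Smoothing is proved in Section \ref{smoothingProof} and its optimality in Section \ref{sharpProof}. The bilinear estimates and the weighted estimate are proved in Sections \ref{bilinearProof} and \ref{weightedProof}.

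\section{Notation \& Function Spaces}\label{notation}

We treat the two systems together by writing the second equation as
\[
n_{tt}+\omega(D)^2n=-|D|^{1+\gamma}|u|^2,
\]
where $\gamma=1$, $\omega(\xi)=|\xi|$ for \eqref{eq:Z} and $\gamma=-1$, $\omega(\xi)=\lb\xi\rb$ for \eqref{eq:KGS}. Let $n^{\rm lin}$ solve $n_{tt}+\omega(D)^2n=0$ with data $(n_0,n_1)$. Put $A=\lb D\rb$, $B=A^{-1}|D|^{1+\gamma}$ and $v=n+iA^{-1}n_t$. Then $B$ has a smooth symbol of order $\gamma$, and
\begin{equation}\label{eq:sys}
iu_t+\Delta u=u\re v,\qquad iv_t-Av=B|u|^2-\tfrac{1+\gamma}2A^{-1}\re v.
\end{equation}
The Duhamel operators are
\[
\cI F=-i\int_0^te^{i(t-t')\Delta}F(t')\,dt',\qquad
\cJ G=-i\int_0^te^{-i(t-t')A}G(t')\,dt'.
\]
Three constants will be used throughout:
\[
\kappa=\max\{-\tfrac12,\tfrac d2-2\},\qquad \mu=\kappa+1,\qquad \nu=\tfrac d4+\tfrac\kappa2.
\]
Thus $\nu=\mu=\frac d2-1$ if $d\ge3$, while $\nu=\frac14<\mu=\frac12$ if $d=2$.

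The letters $K,L,M,N$ denote dyadic numbers $\ge1$, and $M\ll N$ means $M\le2^{-10}N$. We write $f_N=P_Nf$ for the smooth radial projection to $N/2\le|\xi|\le2N$, or to $|\xi|\le2$ if $N=1$. We work on $I=[0,T]$ with $T\le\frac12$, and functions on $I$ are extended by zero. Implicit constants do not depend on $T$. The norm $\|\cdot\|_2$ is the $L^2$ norm in all variables present.

Let $\Gamma$ be the space of $1$-Lipschitz curves $X:\R\to\R^d$, with locally uniform convergence. It is locally compact by the Arzel\`a--Ascoli theorem. A finite Radon measure $\pi\ge0$ on $\Gamma$ defines a measure $\lambda_\pi$ on $\R^{1+d}$ by $\int f\,d\lambda_\pi=\iint f(t,X(t))\,dt\,d\pi(X)$. Set
\[
\|v\|_{\cC}^2=\inf\{\pi(\Gamma):\ |v|^2\,dx\,dt\le\lambda_\pi\}.
\]
The triangle inequality follows from $|v+w|^2\le|v|^2/\theta+|w|^2/(1-\theta)$. This norm is monotone in $|v|$, is translation invariant, and dominates the $L^\infty_tL^2_x$ norm. Its unit ball is closed in $L^2_{\rm loc}$, by weak compactness of measures and because $X\mapsto\int f(t,X(t))\,dt$ is in $C_c(\Gamma)$ for $f\in C_c$. By Cauchy--Schwarz and translation of the curves, convolution with a finite measure is bounded on $\cC$.

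Let $\zeta_K(x)=K^d\lb Kx\rb^{-10d}$ and $\cM_Kv=(\zeta_K*_x|v|^2)^{1/2}$. If $v$ has frequencies $\lesssim K$, then $|v|\lesssim\cM_Kv$. We measure weights $Q$ by
\[
[Q]=\begin{cases}\|Q\|_\cC,&d=2,3,\\[2pt]
\inf\Big\{\big(\sum_KK^{d-3}\|w^K\|_\cC^2\big)^{1/2}:\ |Q|\le\sum_K\cM_Kw^K\Big\},&d\ge4.\end{cases}
\]
This quantity is translation invariant, $[Q+Q']\lesssim[Q]+[Q']$, and
\begin{equation}\label{eq:M}
[\cM_Kv]\lesssim K^{\kappa+\frac12}\|v\|_\cC,\qquad \|\cM_Kv\|_{L^\infty}\lesssim K^{\frac d2}\|v\|_\cC.
\end{equation}

Let $\|u\|_{V^2_\Delta}$ be the $2$-variation $\sup(\sum_j\|g(t_{j+1})-g(t_j)\|_2^2)^{1/2}$ of $g=e^{-it\Delta}u$, taken over finite increasing sequences in $\R$. Define $V^2_A$ in the same way with $g=e^{itA}v$. We use the following standard estimates \cite[Section 2]{HHK}:
\begin{gather}
\|1_{|\tau+|\xi|^2|\ge\lambda}\,\hat u\|_2\lesssim\lambda^{-\frac12}\|u\|_{V^2_\Delta},\qquad
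\|1_{|\tau+\lb\xi\rb|\ge\lambda}\,\hat v\|_2\lesssim\lambda^{-\frac12}\|v\|_{V^2_A},\label{eq:mod}\\
\|u\|_{L^4_tL^{2d/(d-1)}_x}\lesssim\|u\|_{V^2_\Delta}.\label{eq:str}
\end{gather}
The last one is the Strichartz estimate, transferred by the embedding $V^2\subset U^4$. Our dyadic norms are
\[
\|u\|_{S_N}=\|u\|_{V^2_\Delta}+N^{\frac14}\sup_{[Q]\le1}\||Q|^{\frac12}u\|_2,\qquad
\|v\|_W=\|v\|_{V^2_A}+\|v\|_\cC.
\]
The Banach spaces $S^k$, $W^k$, $E^k$ consist of those $f$ with $f_N\in C(I;L^2)$ for which, respectively,
\[
N^k\|f_N\|_{S_N},\qquad N^k\|f_N\|_W,\qquad N^k\|f_N\|_{L^\infty_tL^2_x}
\]
is square summable in $N$. Thus $S^k,W^k\subset E^k\subset C(I;H^k)$. Products are defined as sums of products of dyadic pieces.

Finally, let $\delta_hf(t)=f(t+h)-f(t)$ on $[0,T-h]$. For $0<a\le1$, the seminorms $S^k_a$ and $W^k_a$ are obtained by using $\sup_{0<h<T}h^{-a}\|\delta_hf_N\|$ in place of the dyadic norm $\|f_N\|$.

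\section{Statement of Results}\label{statements}

The optimal exponents are
\[
\alpha_*=\min\{\tfrac12,\ r-s+2,\ r-\kappa\},\qquad
\beta_*=\min\{2,\ s-r+2,\ 2s-r-\kappa\}-\gamma.
\]
The failure of the embedding $H^{d/2}\subset L^\infty$ singles out some pairs $(s,r)$.

\begin{definition}
Suppose $d\ge3$ and $s=\frac d2$. We call $(s,r)$ \emph{$u$-exceptional} if $r\le\frac{d-3}2$, and \emph{$n$-exceptional} if $r\ge\frac d2$. No other pair is exceptional. A pair $(s,r)$ is \emph{admissible} if $s>-\frac14$, $\alpha_*\ge0$ and $\beta_*\ge0$, with $\alpha_*>0$ if it is $u$-exceptional and $\beta_*>0$ if it is $n$-exceptional.
\end{definition}

For the Zakharov system the condition $s>-\frac14$ is automatic. The admissible set is then exactly the set found in \cite{CHN} if $d\ge4$. It is the closure of the set in \cite{San} if $d=2$, and that closure without $(\frac32,-\frac12)$ and $(\frac32,\frac52)$ if $d=3$. We let
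\[
\Sigma=\{(s,\tfrac d2-2):\ \tfrac d2-1\le s<\tfrac d2\}\quad\text{if }d\ge3,\qquad\Sigma=\emptyset\quad\text{if }d=2.
\]

\begin{thm}\label{main}
Let $d\ge2$ and let $(s,r)$ be admissible for \eqref{eq:Z} or for \eqref{eq:KGS}. Then that system is locally well-posed in $H^s\times H^r\times H^{r-1}$. Throughout the interval of existence,
\[
u-e^{it\Delta}u_0\in C_tH^{s+\alpha},\qquad
n-n^{\rm lin}\in C_tH^{r+\beta}\cap C^1_tH^{r+\beta-1}
\]
for all $\alpha<\alpha_*$ and $\beta<\beta_*$. One may take $\alpha=\alpha_*$ unless $(s,r)$ is $u$-exceptional. One may take $\beta=\beta_*$ unless $(s,r)$ is $n$-exceptional or lies in $\Sigma$.
\end{thm}

Well-posedness means existence for a time which is uniform near each datum, continuous dependence, and uniqueness of $(u,v)$ in $S^{p_0}\times W^\kappa$, where $p_0=\min\{s,\kappa+\frac12\}$. Smooth solutions belong to this class, so every limit of smooth solutions agrees with ours. Note that $(0,-\frac12)$ is admissible for the three-dimensional Zakharov system.

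\begin{thm}\label{sharp}
Let $(s,r)$ be admissible. All data in a neighborhood of the origin, outside a meagre set, have the following properties on every interval $[0,T]$ of existence.
\begin{enumerate}
\item $u-e^{it\Delta}u_0\notin L^\infty_tH^{s+\alpha}$ for $\alpha>\alpha_*$. The same holds for $\alpha=\alpha_*$ if $(s,r)$ is $u$-exceptional.
\item $(n-n^{\rm lin},n_t-n_t^{\rm lin})\notin L^\infty_t(H^{r+\beta}\times H^{r+\beta-1})$ for $\beta>\beta_*$. The same holds for $\beta=\beta_*$ if $(s,r)$ is $n$-exceptional.
\end{enumerate}
\end{thm}

For admissible pairs, the only case these theorems leave undecided is $\beta=\beta_*$ on the boundary segment $\Sigma$.

As an example, let $d=2,3$. For Zakharov data in $H^1\times L^2\times H^{-1}$, the nonlinear part is in $H^{\frac32}\times H^1\times L^2$, whereas \eqref{eq:old} allows no gain for $u$. For KGS data in $H^1\times H^1\times L^2$ it is in $H^{\frac32}\times H^{\frac72}\times H^{\frac52}$, compared with $H^{\frac32-}\times H^{3-}\times H^{2-}$ in \cite{C}. Theorem \ref{sharp} also shows that for $d=2$ the condition $\alpha<r+2-\frac d2$ stated in \cite{C} must be strengthened to $\alpha\le r+\frac12$. This matters when $r<0$ and $s<\frac12$. The strict form of the latter condition appears in \cite{ET}.

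Theorem \ref{main} rests on two bilinear estimates. Put $\Lambda(k)=\max\{\mu-k,0\}$, except that for $d\ge3$ the symbol $\Lambda(\mu)$ stands for an arbitrarily small positive number. Then
\begin{equation}\label{eq:Lambda}
\sum_{M\le N}M^{\nu-k}\lesssim N^{\Lambda(k)}.
\end{equation}

\begin{prop}\label{bilinear}
\textup{(S)} Suppose $k+l>-1$, or $k+l\ge-1$ if $d=2$. If
\[
m\le k+\min\{\tfrac12,l-\kappa\},\qquad m\le l+1-\Lambda(k),
\]
then $\|\cI(u\re v)\|_{S^m}\lesssim\|u\|_{S^k}\|v\|_{W^l}$. When $d\le3$, $l=0$ and $m=k+\frac12$, one must add $\sup_N\|P_{\le N}v\|_\cC$ to $\|v\|_{W^0}$.

\textup{(W)} If $k+l>-\frac12$, $m\le k+1-\Lambda(l)$ and $m\le l+1-\Lambda(k)$, then
\[
\|\cJ(u\bar w)\|_{W^m}\lesssim\|u\|_{S^k}\|w\|_{S^l}.
\]

If one input has frequencies $\lesssim K_0$, and $m\le k$ in \textup{(S)}, the constants can be taken to be $C(K_0)T^{1/2}$.
\end{prop}

These in turn depend on the following weighted estimate.

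\begin{prop}\label{weighted}
For $d\ge2$, $N\ge1$ and $Q\ge0$,
\begin{align*}
\|Q^{\frac12}\cI P_N(Q^{\frac12}F)\|_{L^2(I\times\R^d)}&\lesssim N^{-\frac12}[Q]\,\|F\|_2,\\
\|Q^{\frac12}e^{it\Delta}P_Nf\|_{L^2(I\times\R^d)}^2&\lesssim N^{-\frac12}[Q]\,\|f\|_2^2.
\end{align*}
\end{prop}

\section{Proof of Theorem \ref{main}}\label{smoothingProof}

Fix $\alpha,\beta\ge0$ as allowed by the theorem, and put $\sigma=s+\alpha$, $\rho=r+\beta$. Besides Proposition \ref{bilinear}, we use Lemmas \ref{energy}--\ref{product} from Section \ref{bilinearProof}.

\subsection{The iteration}\label{iteration}
With $U=(u,v)$, the system \eqref{eq:sys} reads $U=U_0+\cL U+\cB(U,U)$, where $U_0=(e^{it\Delta}u_0,e^{-itA}v_0)$ and
\[
\cL U=\big(0,-\tfrac{1+\gamma}2\cJ A^{-1}\re v\big),\qquad
\cB(U,U')=\big(\cI(u\re v'),\ \cJ B(u\overline{u'})\big).
\]
We use a norm $\|U\|=\|U\|_{(0)}+\eta\|U\|_{(1)}$, where $0<\eta\le1$ and $\|U\|_{(0)}=\|u\|_{S^p}+\|v\|_{W^q}$. The exponents $p\in[p_0,s]$, $q\in[\kappa,r]$ and the seminorm $\|\cdot\|_{(1)}$ will be chosen below so that $\|U_0\|_{(1)}\lesssim\|u_0\|_{H^s}+\|v_0\|_{H^r}$ and
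\begin{equation}\label{eq:scheme}
\begin{gathered}
\|\cL U\|\lesssim(T+\eta)\|U\|,\qquad\|\cB(U,U')\|\lesssim\|U\|\|U'\|,\\
\|\cB(U,U')\|\le C(K_0)(T^{\frac12}+\eta)\|U\|\|U'\|\quad\text{if $U$ or $U'$ has frequencies $\lesssim K_0$}.
\end{gathered}
\end{equation}

Assume this for the moment. Fix a small absolute constant $\delta$. Given a datum, choose $K_0$ so that $U^*=P_{\le K_0}U_0$ satisfies $\|U_0-U^*\|\le\delta/4$ for all $T,\eta$. Expand $\cB(U,U)$ around $U^*$. By \eqref{eq:scheme}, for all sufficiently small $T,\eta$ we get a contraction on $\{\|U-U^*\|\le\delta\}$. This holds for all data whose free evolution is within $\delta/2$ of $U^*$, and the fixed point is a real-analytic function of the data.

For uniqueness, (S) applies with $(k,l,m)=(p_0,\kappa,p_0)$ and (W) with $(p_0,p_0,\kappa+\gamma)$. Two solutions with the same data satisfy
\[
U-U'=\cL(U-U')+\cB(U,U-U')+\cB(U-U',U').
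\]
Split $U$ and $U'$ into a part of bounded frequency and a small part. Then $U=U'$ for a short time, and hence for all time.

A compact piece of a trajectory is covered by finitely many local steps, and the linear flows preserve Sobolev spaces. So it suffices to prove smoothing on $I$.

\subsection{The Schr\"odinger part}\

\medskip\noindent\underline{\textbf{CASE 1.} $\sigma\le r+1-\Lambda(s)$.}
Take $\|\cdot\|_{(1)}=0$, $p=s$ and $q=\min\{r,\,s+1-\gamma-\Lambda(s)\}$. Then (W) applies with $(s,s,q+\gamma)$. If $q=r$, then (S) applies with $(s,q,\sigma)$ by hypothesis. If $s<\mu$, then $q=r$ because $\beta_*\ge0$. So if $q<r$, we have $s\ge\mu$ and $q\ge s-\Lambda(s)>\kappa+\frac12$, and (S) again applies with $(s,q,\sigma)$. Using (S) with $m=s$ gives \eqref{eq:scheme}. Using it with $m=\sigma$ gives $\cI(nu)\in S^\sigma$. The extra term in (S) is treated in Section \ref{border}.

\medskip\noindent\underline{\textbf{CASE 2.} Otherwise.}
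Since $\sigma\le s+r-\kappa=r+1-(\mu-s)$, we must have $s\ge\mu$. Thus $s+r>0$, except at $(s,r)=(\frac12,-\frac12)$ with $d=3$. We postpone that point to Section \ref{border}. Take $q=r$, and choose $p$ and $a$ as follows.
\begin{itemize}
\item Suppose $d=2$, or both $r>\kappa$ and $s>\mu$. Put $p=\min\{s,r+1\}$ and $a=\sigma-r-1$. Then $\Lambda(p)=0$ and $0<a\le\min\{1,s-\mu\}$.
\item Otherwise $d\ge3$, and $r=\kappa$ or $s=\mu$. Then $\sigma=s+r-\kappa<\mu+1$. Put $p=\mu-\epsilon$ and $a=s-p$, where $0<4\epsilon\le\mu+1-\sigma$.
\end{itemize}
Substitution shows that in both cases $0<a\le1$, $0<p\le s\le p+a$, and
\begin{equation}\label{eq:param}
p\le r+1-\Lambda(p),\quad\sigma\le r+1+a-\Lambda(p),\quad r+a\le p-\Lambda(p),\quad s-2a\ge\kappa.
\end{equation}
Moreover $r+s-2a>-1$ if $d\ge3$. Note also that $\sigma-2a<r+1$, that $\sigma-2a\le p-a+\alpha$, and that $\Lambda(s-2a)\le2a$. It follows that the following triples $(k,l,m)$ are allowed:
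\begin{equation}\label{eq:triples}
\begin{aligned}
&\text{in (S):}&&(p,r,p),\quad(s-2a,\,r,\,\sigma-2a),\quad(p,\,r-a,\,\sigma-2a);\\
&\text{in (W):}&&(p,\,p,\,r+a+\gamma),\quad(p,\,s-2a,\,r-a+\gamma).
\end{aligned}
\end{equation}

We also need a fixed-time product estimate. By the Littlewood--Paley trichotomy and Bernstein's inequality, $E^k\cdot E^l\subset E^m$ when $k+l>0$ and $m\le\min\{k,l,k+l-\frac d2\}$. The exception is $\{k,l\}=\{m,\frac d2\}$, where the $N$th dyadic piece loses a factor $(\log2N)^{1/2}$. Since $\mu+1\ge\frac d2$, we obtain
\begin{equation}\label{eq:fixed}
\|u\re v\|_{E^{\sigma-2}}\lesssim\|u\|_{E^s}\|v\|_{E^r},\qquad
\|B(u\overline{u'})\|_{E^{r+a-2}}\lesssim\|u\|_{E^p}\|u'\|_{E^p}.
\end{equation}
The first of these is the only place where $\alpha=\alpha_*$ has to be excluded at $u$-exceptional pairs.

The next lemma converts regularity in time into regularity in space.

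\begin{lem}\label{diff}
Let $w=\cI F_N$ and
\[
c_N=N^{-2}\|F_N\|_{L^\infty L^2}+\sup_h(N^2h)^{-a}\|\cI\delta_hF_N\|_{S_N}.
\]
Then $\|w\|_{L^\infty L^2}+\sup_h(N^2h)^{-a}\|\delta_hw\|_{S_N}\lesssim c_N$.
\end{lem}

\begin{proof}
We have $\|w(h)\|_2\le N^2hc_N$ and
\begin{equation}\label{eq:dh}
\delta_hw=e^{it\Delta}w(h)+\cI\delta_hF_N.
\end{equation}
Let $h=N^{-2}$. For $t\le h$ we already know that $\|w(t)\|_2\le c_N$. For $t>h$, the equation gives $\|w(t-h)-e^{-ih\Delta}w(t)\|_2\le c_N$. Hence $\|(1-e^{-ih\Delta})w(t)\|_2\lesssim c_N$ by \eqref{eq:dh}. Here $N\ge2$ and $h|\xi|^2\in[\frac14,4]$, so $\|w(t)\|_2\lesssim c_N$. It follows that $\|w(h)\|_2\lesssim\min\{1,N^2h\}c_N$ for every $h$, and \eqref{eq:dh} gives the second bound.
\end{proof}

Now set
\[
\|U\|_{(1)}=\|u\|_{E^s}+\|u\|_{S_a^{s-2a}}+\|v\|_{W_a^{r-a}}.
\]
The bound on $U_0$ follows from $|e^{i\theta}-1|\lesssim|\theta|^a$. Write $\delta_h(fg)=(\delta_hf)g(\cdot+h)+f\delta_hg$. Proposition \ref{bilinear} is proved by summing the bounds \eqref{eq:dyS} and \eqref{eq:dyW}, which are monotone in the dyadic norms of the inputs. So suprema in $h$ may be taken before summing. Lemma \ref{diff}, \eqref{eq:triples} and \eqref{eq:fixed} therefore give
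\begin{equation}\label{eq:tame}
\|\cI(u\re v')\|_{E^\sigma}+\|\cI(u\re v')\|_{S_a^{\sigma-2a}}\lesssim\|U\|_{(0)}\|U'\|_{(1)}+\|U\|_{(1)}\|U'\|_{(0)},
\end{equation}
with the extra term of (S) if $d\le3$, $r=0$ and $\alpha=\frac12$. For the iteration we use this with $s$ in place of $\sigma$, and then there is no extra term.

For $z=\cJ B(u\overline{u'})$ we have $\delta_hz=e^{-itA}z(h)+\cJ B\delta_h(u\overline{u'})$. The last triple in \eqref{eq:triples} bounds the contribution of the second term to $\|z\|_{W_a^{r-a}}$ by the right side of \eqref{eq:tame}. The other triple for (W) and \eqref{eq:fixed} give
\[
\|z_N(h)\|_2\lesssim\min\{1,N^2h\}N^{-r-a}c_N\le h^aN^{a-r}c_N,\qquad\|c\|_{\ell^2}\lesssim\|U\|_{(0)}\|U'\|_{(0)}.
\]
The same decomposition gives $\|\cL U\|_{(1)}\lesssim\|U\|_{(0)}+T\|U\|_{(1)}$.

Suppose one input has frequencies $\lesssim K_0$. Then each term containing $\delta_h$ of an input gains $C(K_0)T^{1/2}$. Also $\|u\re v'\|_{E^{s-2}}\le C(K_0)\|U\|_{(0)}\|U'\|_{(0)}$, since $s-2\le\min\{p,r\}$. This proves \eqref{eq:scheme}, and \eqref{eq:tame} then gives $\cI(nu)\in E^\sigma$.

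\subsection{Two borderline situations}\label{border}
First let $d\le3$, $r=0$ and $\alpha=\frac12$. We must show that $\sup_N\|P_{\le N}v\|_\cC<\infty$. For the free part of $v$ this is Lemma \ref{energy}. For the rest it suffices that the $W$ norms of the dyadic pieces be summable. The linear term is in $W^1$. By (W), $\cJ B|u|^2\in W^l$ for some $l>0$, unless $\gamma=1$ and $s=\frac14$. In that case let $c_N=N^{1/4}\|u_N\|_{S_N}$. Then \eqref{eq:dyW} gives
\[
\sum_N\|P_N\cJ B|u|^2\|_W\lesssim\sum_{N\lesssim M}\frac NM\,c_M^2+\sum_{M\lesssim N}\Big(\frac MN\Big)^{\frac14}c_Mc_N\lesssim\|u\|_{S^{1/4}}^2.
\]

Next let $d=3$ and $(s,r)=(\frac12,-\frac12)$, so that $\alpha=0$. Put $p=\frac12-\epsilon$. By Case 1 for the pair $(p,r)$, the solution map is analytic and Lipschitz into $S^p\times W^r$ on a neighborhood of the datum in $H^p\times H^r$. For data in this neighborhood with $u_0\in H^1$, use Case 2 for the pair $(1,r)$, with the same $p$ and $U^*$ and with $\eta=\eta_0/(1+\|u_0\|_{H^1})$. If $\eta_0$, $T$ and the neighborhood are small, independently of $\|u_0\|_{H^1}$, we get $\|u\|_{E^1}\lesssim1+\|u_0\|_{H^1}$. Now compare a solution with $u_0\in H^{1/2}$ to the one with data $(P_{\le N}u_0,v_0)$. For large $N$,
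\[
N^{\frac12}\|u_N\|_{L^\infty L^2}\lesssim N^\epsilon\|P_{>N}u_0\|_{H^p}+N^{-\frac12}\big(1+\|P_{\le N}u_0\|_{H^1}\big).
\]
The right side is in $\ell^2$, with tails that are uniformly small on compact subsets of $H^{1/2}$. This gives $u\in E^{1/2}$ and continuous dependence.

\subsection{The wave part}\label{wavepart}
Let $v^{\rm lin}=n^{\rm lin}+iA^{-1}n^{\rm lin}_t$, and regard $\cL$ as acting on $v$. Then $(1-\cL)(v-v^{\rm lin})=\cJ B|u|^2$, and $\cL$ has norm at most $\frac12$ on every $E^k$. So it suffices to prove
\begin{equation}\label{eq:goal}
\cJ|u|^2\in E^m,\qquad m=\rho+\gamma\le\min\{r+2,\ s+2,\ 2s-\kappa\}.
\end{equation}
We use the solution constructed above with $\alpha=0$.

If $s<\mu$, then $p=s$ and $2s-\kappa=s+1-\Lambda(s)$, so (W) gives \eqref{eq:goal}. If $s\ge r+1$ and $(s,r)\notin\Sigma$, then $p=r+1$ and $\Lambda(p)=0$, so (W) applies again. On $\Sigma$ we have $p=\mu-\epsilon$, and (W) gives $m=r+2-2\epsilon$ with $\epsilon$ arbitrarily small.

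There remains the range $\mu\le s<r+1$, which falls under Case 1. Let $F=nu$, $\theta=\min\{s,r\}-2\Lambda(s)$, and let $c_N$ denote various $\ell^2$ sequences. By Lemma \ref{product} and the trichotomy,
\[
\|F_N\|_2\lesssim c_N\Big(N^{-q+\Lambda(s)}+N^{-s}\sum_{K\lesssim N}K^{\mu-q}\Big(\frac KN\Big)^{\frac14}+N^{\mu-s-q}\Big)\lesssim c_NN^{-\theta}.
\]
The terms $u_N\bar u_M$ with $M\approx N$ contribute an element of $W^{2s-\kappa}$, by the first term of \eqref{eq:dyW}.

For $M\ll N$, pair $u_N\bar u_M$ or its conjugate on $[0,t]$ with a free wave $w$ of unit norm and frequency $\approx N$. The resonance function is $\Omega=\lb\xi_1-\xi_2\rb\mp(|\xi_1|^2-|\xi_2|^2)$, and $|\Omega|\approx N^2$. Integrate by parts in time, using $(i\partial_t+\Delta)u=F$. After a cutoff to $N/4\le|\xi_1|\le4N$, $|\xi_2|\le N/8$, the symbol $N^2/\Omega$ is smooth at scale $N$. It therefore acts as an integrable average of spatial translations of the two factors. Apply Bernstein's inequality to the boundary terms, and Lemma \ref{product} to $wu_M$ and $P_{\le2M}(\bar wu_N)$ or their analogues with $w$ conjugated. The contribution to $\|\cJ|u|^2(t)\|_2$ is then
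\[
\lesssim N^{-2}\Big(M^{\frac d2}\|u_N\|_{S_N}\|u_M\|_{S_M}+M^\nu\|F_N\|_2\|u_M\|_{S_M}+M^\nu\Big(\frac MN\Big)^{\frac14}\|u_N\|_{S_N}\|F_M\|_2\Big).
\]
Sum over $M\ll N$. The last two terms give $c_NN^{-2-\theta+\Lambda(s)}$. This is at most $c_NN^{-m}$: that is clear if $\Lambda(s)=0$, and if $s=\mu$ then $m\le\kappa+2<\min\{s,r\}+2$. The first term gives $c_NN^{-2-s}\sum_{M\ll N}M^{\frac d2-s}c_M$. This is $\lesssim c_NN^{-m}$ unless $s=\frac d2$ and $m=s+2$. That is the excluded $n$-exceptional endpoint, where the loss is $(\log2N)^{1/2}$.

We have proved \eqref{eq:goal}, and have expressed $\cJ|u|^2$ through bounded quadratic and cubic maps of $U$. Taking $\beta=0$ shows that $v\in E^r$ depends continuously on the data, also when $q<r$. \qed

\section{Proof of Theorem \ref{sharp}}\label{sharpProof}

Let $\Phi(\ff)$ be $u-e^{it\Delta}u_0$ or $v-v^{\rm lin}$ for the datum $\ff$. On a small ball about the origin and a fixed time interval, Section \ref{iteration} gives an expansion $\Phi=\sum_{j\ge2}\Phi_j$ into homogeneous Picard terms. It converges uniformly in $C(I;H^{-1})$. Fix an exponent $k$ excluded by the theorem, a small $T>0$, and $R>0$. The set
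\[
\mathcal F=\{\ff:\ \|\Phi(\ff)\|_{L^\infty([0,T];H^k)}\le R\}
\]
is closed in the ball and invariant under spatial translations. Countably many choices of $k,T,R$ suffice, so we need only show that $\mathcal F$ has empty interior.

Suppose that $\mathcal F$ contains a ball about $\ff_0$. We may assume $\hat\ff_0\in C_c^\infty$. Let $\ff$ be small, with bounded and compactly supported Fourier transform. Then $\ff_0(\cdot-y)+\ff\in\mathcal F$ for all $y\in\R^d$. Each $\Phi_j$ is a sum of multilinear Fourier multipliers with locally bounded symbols. By the Riemann--Lebesgue lemma, $\Phi_j(\ff_0(\cdot-y)+\ff)(t)\to\Phi_j(\ff)(t)$ in distributions as $|y|\to\infty$. By uniform convergence the same holds for $\Phi$. Hence $\ff\in\mathcal F$.

Now take a bounded family of such data $\ff$, with frequencies $\lesssim N$. For $|\lambda|\le N^{-\epsilon}$, the tail of the series for $P_{\le CN}\Phi(\lambda\ff)$ beyond a large degree $J(\epsilon,k)$ is $O(1)$ in $L^\infty H^k$. So the remaining polynomial in $\lambda$ is $O(1)$ as well. Equivalence of norms on polynomials of degree $J$ gives
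\begin{equation}\label{eq:nec}
\|\Phi_j(\ff)\|_{L^\infty H^k}\lesssim_\epsilon N^{j\epsilon},\qquad j=2,3.
\end{equation}
At an exceptional endpoint we use a sharper fact. By \eqref{eq:fixed}, Lemma \ref{diff} and Section \ref{wavepart}, $\Phi$ is analytic near $0$ for the norm $\sup_NN^k(\log2N)^{-1/2}\|P_N\cdot\|_{L^\infty L^2}$. Thus $\Phi(\lambda\ff)=\lambda^2\Phi_2(\ff)+O(\lambda^3)$ in this norm. Fixing $\lambda$ small, we get a contradiction if the part of $\Phi_2(\ff)$ at frequency $\approx N$ has $L^\infty H^k$ norm $\gtrsim(\log N)^{1/2}$.

It remains to give examples. We take $n_1=0$, so that $u^{(1)}=e^{it\Delta}u_0$, $n^{(1)}=\cos(t\omega)n_0$ and $u^{(2)}=\cI(n^{(1)}u^{(1)})$. For the wave part we estimate $z^{(j)}=(\partial_t-i\omega)n^{(j)}$ from below in $H^{\rho-1}$. Here
\[
z^{(j)}=-|D|^{1+\gamma}\int_0^te^{-i(t-t')\omega}G_j\,dt',\qquad G_2=|u^{(1)}|^2,\quad G_3=2\re\big(\overline{u^{(1)}}u^{(2)}\big).
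\]
The quadratic examples are variants of those in \cite{CHN,C,Hol,BHHT}.

\medskip\noindent\underline{\textbf{Short times.}}
Let $\hat\phi^N=N^{-d/2}1_{N\le|\xi|\le2N}$. Let $g$ be $\phi^1$, or $N^{-s}\phi^{N/8}$, or, when $s=\frac d2$, $(\log N)^{-1/2}\sum_{M\le N/8}M^{-s}\phi^M$. Then $\|g\|_{H^s}\approx1$, while $\|\hat g\|_{L^1}$ is comparable to $1$, $N^{d/2-s}$ or $(\log N)^{1/2}$ respectively. At $t=cN^{-2}$ all phases are small, so there is no cancellation. Looking at $\frac54N\le|\xi|\le\frac74N$, we find
\begin{align*}
(u_0,n_0)&=(g,N^{-r}\phi^N):&\|u^{(2)}(t)\|_{H^\sigma}&\gtrsim N^{\sigma-r-2}\|\hat g\|_{L^1},\\
(u_0,n_0)&=(g+N^{-s}\phi^N,0):&\|z^{(2)}(t)\|_{H^{\rho-1}}&\gtrsim N^{\rho+\gamma-s-2}\|\hat g\|_{L^1}.
\end{align*}
By \eqref{eq:nec}, $\alpha\le\min\{r-s+2,r+2-\frac d2\}$ and $\beta+\gamma\le\min\{s-r+2,2s-r+2-\frac d2\}$. The third choice of $g$ rules out the exceptional endpoints.

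\medskip\noindent\underline{\textbf{Resonant slabs.}}
Let $\hat\psi_b=N^{1/2}1_{\{|\xi_1-b|\le1/N,\ |\xi'|\le1\}}$, where $\xi=(\xi_1,\xi')$. Then $\|\psi_b\|_2\approx1$ and $\|\psi_b\psi_{b'}\|_2\approx N^{-1/2}$. Fix a small $t>0$. We have
\begin{align*}
(u_0,n_0)&=(N^{-s}\psi_N,\psi_0):&\|u^{(2)}(t)\|_{H^\sigma}&\gtrsim N^{\alpha-\frac12},\\
(u_0,n_0)&=(N^{-s}\psi_{-N},N^{-r}\re\psi_{2N+1}):&\|u^{(2)}(t)\|_{H^\sigma}&\gtrsim N^{\alpha-r-\frac12},\\
(u_0,n_0)&=(N^{-s}(\psi_{N+1}+\psi_{-N}),0):&\|z^{(2)}(t)\|_{H^{\rho-1}}&\gtrsim N^{\rho+\gamma-2s-\frac12}.
\end{align*}
In the first line all phases are $O(1)$. In the other two, look at $\xi_1$ near $N+1$ and near $2N+1$ respectively. The phase is $O(1)$ there because $(N+1)^2-N^2=2N+1$. The nonresonant half of the cosine in the second line is smaller by a factor $O(N^{-1})$. Hence $\alpha\le\min\{\frac12,r+\frac12\}$ and $\beta+\gamma\le2s-r+\frac12$.

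\medskip\noindent\underline{\textbf{The cubic term.}}
Take $u_0=\phi^1$ and $n_0=N^{-r}\cos(Nx_1)\phi^1$. The product $n^{(1)}u^{(1)}$ has spatial frequencies $|\xi|=N+O(1)$ and temporal frequencies $O(N)$. Performing the time integration gives
\[
u^{(2)}=-N^{-2}\big(n^{(1)}u^{(1)}-e^{it\Delta}(n_0u_0)\big)+O_{L^2}(N^{-r-3}).
\]
In $z^{(3)}$, the term with $e^{it\Delta}(n_0u_0)$ has a phase of size $N^2$ and gains a further factor $N^{-2}$. Therefore
\[
z^{(3)}(t)=2N^{-2}|D|^{1+\gamma}\int_0^te^{-i(t-t')\omega}\big(|u^{(1)}|^2n^{(1)}\big)\,dt'+O_{L^2}(N^{\gamma-r-2}).
\]
One half of the cosine in $n^{(1)}$ has phase $O(1)$, and the other gains $N^{-1}$. So $\|z^{(3)}(t)\|_{H^{\rho-1}}\gtrsim N^{\beta+\gamma-2}$ for small fixed $t$, and $\beta+\gamma\le2$.

Together these conditions say that $\alpha\le\alpha_*$ and $\beta\le\beta_*$, strictly at the respective exceptional pairs. This contradicts the choice of $k$. \qed

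\section{Proof of Proposition \ref{bilinear}}\label{bilinearProof}

We first show that waves belong to $\cC$. Let $\|H\|_{\cC'}=\sup\{\iint|Hv|:\|v\|_\cC\le1\}$.

\begin{lem}\label{energy}
If $f\in L^2$ has bounded frequency support and $H\in L^2(I\times\R^d)$, then
\[
\|e^{-itA}f\|_\cC\lesssim\|f\|_2,\qquad\|\cJ P_NH\|_\cC\lesssim\|H\|_{\cC'}.
\]
\end{lem}

\begin{proof}
Let $z=e^{-itA}f+\cJ P_NH$. Put $Z=(z,A^{-1}\nabla z,A^{-1}z)$ and $\mathbf H=(1,A^{-1}\nabla,A^{-1})P_NH$. The latter multipliers have uniformly integrable kernels, so $\|\mathbf H\|_{\cC'}\lesssim\|H\|_{\cC'}$. For $\varrho=|Z|^2+\epsilon e^{-|x|^2}$, the equation gives
\[
\partial_t\varrho+\operatorname{div}j=g,\qquad j=-2\re(i\bar z\,A^{-1}\nabla z),\qquad|j|\le\varrho,\qquad|g|\le2|Z||\mathbf H|.
\]
The field $j/\varrho$ is continuous together with its spatial derivatives, and has length at most one. Let $X_t(y)$ be its flow and $J_t(y)$ the Jacobian. Then $\partial_t\big(\varrho(t,X_t)J_t\big)=g(t,X_t)J_t$, so
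\[
\varrho(t,X_t(y))J_t(y)\le\pi(y):=\varrho(0,y)+\int_I|g(t',X_{t'}(y))|J_{t'}(y)\,dt'.
\]
Extend the curves $t\mapsto X_t(y)$ as constants outside $I$, and give them the measure $\pi(y)\,dy$. Letting $\epsilon\to0$, we get $\|Z\|_\cC^2\le2\|f\|_2^2+\|g\|_{L^1}<\infty$. Since $\|g\|_{L^1}\le2\|Z\|_\cC\|\mathbf H\|_{\cC'}$, the lemma follows.
\end{proof}

\begin{lem}\label{linear}
We have $\|e^{it\Delta}f_N\|_{S_N}+\|e^{-itA}f_N\|_W\lesssim\|f_N\|_2$. For $F\in L^1L^2$,
\[
\|\cI F_N\|_{S_N}\lesssim\sup_{\|w\|_{S_N}\le1}\Big|\iint F\bar w\Big|,\qquad
\|\cJ F_N\|_W\lesssim\sup_{\|w\|_W\le1}\Big|\iint F\bar w\Big|,
\]
where $w$ is defined on $I$ and has frequencies in the support of $P_N$. Both left sides are also $\lesssim\|F_N\|_{L^1L^2}$.
\end{lem}

\begin{proof}
The first claim follows from Proposition \ref{weighted} and Lemma \ref{energy}. The last then follows by Minkowski's inequality.

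Consider a step function $w=\sum_j1_{[t_j,t_{j+1})}e^{it\Delta}P_Nf^j$ with $\sum\|f^j\|_2^2\le1$. The squared weighted norms add over the steps, so $\|w\|_{S_N}\lesssim1$. Pairing $F$ with such functions bounds $\|\cI F_N\|_{V^2_\Delta}$.

To bound the weighted norm, pair $F$ with $w=N^{1/4}\cI^*P_N(Q^{1/2}G)$, where $Q\ge0$, $[Q]\le1$ and $\|G\|_2\le1$. The dual of the homogeneous estimate in Proposition \ref{weighted}, applied on each $[t_j,t_{j+1}]$, gives $\|w\|_{V^2_\Delta}\lesssim1$. The adjoint of the inhomogeneous estimate with weight $Q+|Q'|$ gives $N^{1/4}\||Q'|^{1/2}w\|_2\lesssim1$ whenever $[Q']\le1$.

For $\cJ$, step functions again have $\|w\|_W\lesssim1$, since the measures $\pi$ for the steps can be added. They control the $V^2_A$ norm. The unit ball of $\cC$ is closed, convex and balanced in $L^2(I\times\R^d)$. By the Hahn--Banach theorem, the $\cC$ norm can therefore be computed by pairing with $H\in L^2$, $\|H\|_{\cC'}\le1$. Let $w=\cJ^*P_NH$. Lemma \ref{energy}, with time reversed, gives $\|w\|_\cC\lesssim1$. Pairing $H$ with step functions gives $\|w\|_{V^2_A}\lesssim1$.
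\end{proof}

\begin{lem}\label{product}
Let $u$ have frequencies $\lesssim N$. Then
\[
\|P_{\le K}(vu)\|_2\lesssim K^\nu(K/N)^{\frac14}\|v\|_\cC\|u\|_{S_N}.
\]
The projection may be omitted if $v$ has frequencies $\lesssim K$, or if $K\approx N$. Only the weighted part of the $S_N$ norm is used.
\end{lem}

\begin{proof}
In the three cases, use respectively $|P_{\le K}(vu)|\lesssim\cM_Kv\,\cM_Ku$, $|v|\lesssim\cM_Kv$, and $|u|\lesssim\cM_Ku$. Since $\zeta_K*\zeta_K\lesssim\zeta_K$, the square of the left side is each time bounded by a multiple of
\[
\iint(\cM_Kv)^2|u|^2\le\|\cM_Kv\|_{L^\infty}[\cM_Kv]\,N^{-\frac12}\|u\|_{S_N}^2.
\]
Now apply \eqref{eq:M}.
\end{proof}

\begin{lem}\label{tri}
Let $u$ and $w$ have frequencies in the supports of $P_N$ and $P_M$, with $\|u\|_{S_N}=\|w\|_{S_M}=1$. Let $\tilde v$ be $v$ or $\bar v$.
\begin{enumerate}
\item If $M\approx N$, then $|\iint\tilde vu\bar w|\lesssim N^{-1/2}[v]$.
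\item If $M\ll N$ and $v$ has frequencies $\le8N$, then
\[
\Big|\iint\tilde vu\bar w\Big|\lesssim N^{-1}\min\{M^\nu,T^{\frac12}M^{\frac d2}\}\|v\|_W.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is Cauchy--Schwarz with the weight $|v|$. For (2), let $\Pi$ be a smooth even cutoff to temporal frequencies $|\tau|\le N^2/32$, equal to one for $|\tau|\le N^2/64$. Let $\Pi'$ be the sharp cutoff to $|\tau|\le N^2/8$. Then
\[
\iint\tilde vu\bar w=\iint(1-\Pi)\tilde v\cdot u\bar w+\iint(1-\Pi)\bar w\cdot P_{\le2M}(u\,\Pi\tilde v)+\iint\Pi'u\cdot\Pi\tilde v\,\Pi\bar w.
\]
Normalize $\|v\|_W=1$. By \eqref{eq:mod}, the first factor in each integral has $L^2$ norm $\lesssim N^{-1}$. The second factor has $L^2$ norm $\lesssim M^\nu$. For $u\bar w$ this follows from \eqref{eq:str} and Bernstein's inequality, which give $M^{d/2-1}\le M^\nu$. For the other two it follows from Lemma \ref{product}, since $\Pi$ is an average of time translations. Using only Bernstein's inequality and the $L^\infty L^2$ norms on $I$, the second factors are also $\lesssim T^{1/2}M^{d/2}$.
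\end{proof}

\begin{proof}[Proof of Proposition \ref{bilinear}]
Let $c_N$ and $c_N'$ be the weighted dyadic norms of the two inputs, summed over frequencies comparable to $N$. Lemmas \ref{linear} and \ref{tri} give
\begin{equation}\label{eq:dyS}
\begin{split}
\|P_N\cI(u\re v)\|_{S_N}\lesssim{}&N^{-\frac12-k}c_N[P_{\le CN}v]+N^{-1-l}c_N'\sum_{M\ll N}M^{\nu-k}c_M\\
&+N^\nu\sum_{M\gg N}M^{-1-k-l}c_Mc_M'.
\end{split}
\end{equation}
By the definition of $[\,\cdot\,]$, we have $[P_{\le CN}v]\lesssim N^{\max\{\kappa+1/2-l,0\}}\|c'\|_{\ell^2}$ unless $d\le3$ and $l=0$. In that case there is a logarithm. It is harmless if $m<k+\frac12$, and otherwise we use the extra term in (S). The second term of \eqref{eq:dyS} is controlled by \eqref{eq:Lambda}. The third is controlled by Schur's test, since $k+l>-1$ and $m+\nu\le1+k+l$. If $d=2$ the last inequality is strict, so $k+l=-1$ is allowed. This proves (S).

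In the same way, using \eqref{eq:M} for the test function,
\begin{equation}\label{eq:dyW}
\begin{split}
\|P_N\cJ(u\bar w)\|_W\lesssim{}&N^{\kappa+\frac12}\sum_{M\gtrsim N}M^{-\frac12-k-l}c_Mc_M'+N^{-1-k}c_N\sum_{M\lesssim N}M^{\nu-l}c_M'\\
&+N^{-1-l}c_N'\sum_{M\lesssim N}M^{\nu-k}c_M.
\end{split}
\end{equation}
The hypotheses of (W) imply $m\le k+l-\kappa$, so Schur's test and \eqref{eq:Lambda} give (W).

Finally, suppose that one input has frequencies $\lesssim K_0$. For the interactions in Lemma \ref{tri}(2) we then have $M\lesssim K_0$, and we use the bound containing $T^{1/2}$. For the others, Bernstein's inequality and the $L^1L^2$ bound in Lemma \ref{linear} give a factor $C(K_0)T$. Only finitely many of these occur, unless the low-frequency input is $v$ in (S), and there $m\le k$ allows us to sum.
\end{proof}

\section{Proof of Proposition \ref{weighted}}\label{weightedProof}

We prove the inhomogeneous estimate with $P_N$ replaced by $\chi(D/N)$, where $\chi\in C_c^\infty$ vanishes near the origin unless $N=1$. The homogeneous estimate follows by applying this to $P_N^2$ and using $TT^*$. Write $x=(x_1,x')$. After a finite partition of unity and a permutation of coordinates, we may assume that $|\xi_1|\approx1$ on the support of $\chi$ when $N>1$. By truncation, we may assume that $Q$ is supported in $I\times\R^d$, and is bounded above and below where it is nonzero.

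For $0\le\re z\le1$ define
\[
\mathcal T_z=Q^z\,(1+\partial_t-i\Delta)^{-2z}\chi(D/N)\,Q^z,
\]
with $Q^z=0$ where $Q=0$. By Plancherel's theorem, $\|\mathcal T_z\|_{L^2\to L^2}\lesssim e^{\pi|z|}$ when $\re z=0$. For $\re z>0$, the middle factor is convolution with
\[
\frac{\tau_+^{2z-1}e^{-\tau}}{\Gamma(2z)}\,k_N(\tau,x),\qquad k_N(\tau,x)=(2\pi)^{-d}\int e^{i(x\cdot\xi-\tau|\xi|^2)}\chi(\xi/N)\,d\xi,
\]
where $\tau=t-t'$ and $\Gamma(\cdot)$ is the gamma function. Thus $\mathcal T_{1/2}$ is the operator we want, up to a constant and the factors $e^{\pm t}$. By Stein's interpolation theorem it suffices to prove
\begin{equation}\label{eq:one}
\|Q\cK Q\|_{L^2\to L^2}\lesssim N^{-1}[Q]^2,
\end{equation}
where $\cK$ is convolution with $\tau_+^{1+iy}e^{-\tau}k_N(\tau,x)$. From now on, constants may grow polynomially in $y$.

Decompose $\cK=\sum_\theta\cK_\theta$ over dyadic $\theta\le1$. Here $\cK_\theta$ has kernel $a_\theta(\tau)k_N(\tau,x)$, with $a_\theta$ supported in $[\theta/2,2\theta]$ and $|a_\theta^{(j)}|\lesssim\theta^{1-j}$. For $1$-Lipschitz curves $X,Y$, let $\cK_\theta^{X,Y}$ be the operator on $L^2(I)$ with kernel
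\[
a_\theta(t-t')\,k_N\big(t-t',X(t)-Y(t')\big).
\]

\begin{lem}\label{trace}
Let $X_1:\R\to\R$ be $1$-Lipschitz, and let $f\in L^2(\R)$ have Fourier support in $\lb\xi_1\rb\approx N$. Then $\|(e^{it\partial_1^2}f)(X_1(t))\|_{L^2(I)}\lesssim N^{-1/2}\|f\|_2$.
\end{lem}

\begin{proof}
For $N\lesssim1$ this is Bernstein's inequality. For large $N$, insert a smooth frequency cutoff. The $TT^*$ kernel has phase $(X_1(t)-X_1(t'))\xi_1-(t-t')\xi_1^2$, whose derivative has size $N|t-t'|$. So the kernel is $O(N\lb N^2(t-t')\rb^{-2})$, and Schur's test applies.
\end{proof}

\begin{lem}\label{curves}
Uniformly in $X$ and $Y$, we have $\|\cK_\theta^{X,Y}\|\lesssim N^{-1}\theta^{(3-d)/2}$. If $d\le3$, then also $\|\sum_\theta\cK_\theta^{X,Y}\|\lesssim N^{-1}$.
\end{lem}

\begin{proof}
Split the $t$ axis into intervals $J$ of length $\theta$ with centers $t_J$. This splits $\cK_\theta^{X,Y}$ into blocks, on which $t\in J$ and $t'\in5J$. Call a part of the kernel an \emph{error} if it is $O(\theta N^d\lb N^2\theta\rb^{-d})$. By Schur's test, the errors at scale $\theta$ together have norm
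\[
\lesssim\theta^2N^d\lb N^2\theta\rb^{-d}=N^{-1}\theta^{\frac{3-d}2}(N^2\theta)^{\frac{d+1}2}\lb N^2\theta\rb^{-d}.
\]
This is acceptable, and it sums to $O(N^{-1})$ if $d\le3$.

If $N^2\theta\lesssim1$, the whole kernel is an error. So let $N$ be large and $N^2\theta\ge1$. On a block, $X(t)-Y(t')=X(t_J)-Y(t_J)+O(\theta)$. By nonstationary phase, the block is an error unless
\begin{equation}\label{eq:stat}
|X(t_J)-Y(t_J)|\approx N\theta.
\end{equation}

Fix a block satisfying \eqref{eq:stat}. Rotate coordinates so that $X(t_J)-Y(t_J)$ is parallel to the first axis. The rotated symbols $\chi$ stay in a bounded subset of $C_c^\infty(\R^d\setminus\{0\})$, which is all that this proof uses. On the block, the transverse variable $x'=X'(t)-Y'(t')$ satisfies $|x'|\lesssim\theta\le\theta^{1/2}$. (Primes on $X,Y$ denote the last $d-1$ components.) Rescaling $\xi'$ gives
\[
k_N(\tau,x)=\theta^{-\frac{d-1}2}\int e^{i(x_1\xi_1-\tau\xi_1^2)}\,\Psi\Big(\xi_1,\frac\tau\theta,\frac{x'}{\theta^{1/2}}\Big)\,d\xi_1,
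\]
where
\[
\Psi(\xi_1,\tilde\tau,\tilde x)=(2\pi)^{-d}\int e^{i(\tilde x\cdot\eta-\tilde\tau|\eta|^2)}\chi\Big(\frac{\xi_1}N,\frac\eta{N\theta^{1/2}}\Big)\,d\eta.
\]
Let $\tilde\tau\approx1$ and $|\tilde x|\lesssim1$. The phase has gradient $\approx|\eta|$ for large $\eta$, and the amplitude has bounded derivatives since $N\theta^{1/2}\ge1$. Integration by parts shows that $\Psi$ and all its $(\tilde\tau,\tilde x)$ derivatives are bounded, uniformly in $\xi_1$. If $|\xi_1|\le cN$, the amplitude is supported in $|\eta|\gtrsim N\theta^{1/2}$, so this part of the kernel is an error.

For $|\xi_1|>cN$, cut off smoothly in $\tilde x$ and expand $a_\theta\Psi$ as a Fourier integral in $(\tilde\tau,\tilde x)$. The rest of the kernel becomes
\[
\theta^{\frac{3-d}2}\iint e^{i\lambda\tau/\theta+i\lambda'\cdot x'/\theta^{1/2}}\int_{|\xi_1|\approx N}e^{i(x_1\xi_1-\tau\xi_1^2)}\,c(\xi_1,\lambda,\lambda')\,d\xi_1\,d\lambda\,d\lambda',
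\]
with $\iint\sup_{\xi_1}|c|\,d\lambda\,d\lambda'\lesssim1$. Substitute $\tau=t-t'$ and $x=X(t)-Y(t')$. The outer exponential is a unimodular function of $t$ times one of $t'$. The inner integral is a constant times the kernel of $R_Xc(D_1,\lambda,\lambda')R_Y^*$, where $R_X,R_Y$ are the trace operators of Lemma \ref{trace}. Hence this part of the block has norm $\lesssim N^{-1}\theta^{(3-d)/2}$.

Finally, \eqref{eq:stat} implies $|X(t)-Y(t)|\approx N\theta$ on all of $5J$. So each $t$ lies in $O(1)$ of the intervals $5J$ satisfying \eqref{eq:stat}, \emph{counting all scales $\theta$ together}. By Cauchy--Schwarz, the norm of any sum of these pieces is at most a constant times the largest of their norms. Both claims follow.
\end{proof}

We now pass from curves to weights. If $Q^2\,dx\,dt\le\lambda_\pi$ and $F\in L^2$, the Riesz representation theorem gives $QF\,dx\,dt=f\,d\lambda_\pi$ with $\|f\|_{L^2(\lambda_\pi)}\le\|F\|_2$. Write $\tilde Q\tilde F\,dx\,dt=\tilde f\,d\lambda_{\tilde\pi}$ in the same way. Then
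\[
\lb Q\cK_\theta\tilde Q\tilde F,F\rb=\iint\big\lb\cK_\theta^{X,Y}\tilde f(\cdot,Y(\cdot)),\,f(\cdot,X(\cdot))\big\rb_{L^2(I)}\,d\pi(X)\,d\tilde\pi(Y).
\]
Lemma \ref{curves} and Cauchy--Schwarz in $X$ and $Y$ give
\begin{equation}\label{eq:far}
\|Q\cK_\theta\tilde Q\|\lesssim N^{-1}\theta^{\frac{3-d}2}\|Q\|_\cC\|\tilde Q\|_\cC.
\end{equation}

\medskip\noindent\underline{\textbf{CASE 1.} $d=2,3$.}
The same argument applied to $\sum_\theta\cK_\theta$ proves \eqref{eq:one}.

\medskip\noindent\underline{\textbf{CASE 2.} $d\ge4$.}
Here we need a second bound for small $\theta$. Let $\|Q\|_{\cC_1}$ be the one-dimensional $\cC$ norm of $\operatorname{ess\,sup}_{x'}Q$. Lemma \ref{trace}, for functions with values in $L^2_{x'}$, gives $\|Qe^{it\Delta}f\|_2\lesssim N^{-1/2}\|Q\|_{\cC_1}\|f\|_2$ when $\hat f$ is supported in $\lb\xi_1\rb\approx N$. Expand $a_\theta(t-t')$ as a Fourier integral. Since $\|\hat a_\theta\|_{L^1}\lesssim\theta$,
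\begin{equation}\label{eq:near}
\|Q\cK_\theta\tilde Q\|\lesssim N^{-1}\theta\,\|Q\|_{\cC_1}\|\tilde Q\|_{\cC_1}.
\end{equation}

Put $b=\frac{d-3}2>0$. Write $Q\le\sum_K\cM_Kw^K$, where $c_K=K^b\|w^K\|_\cC$ satisfies $\|c\|_{\ell^2}\le2[Q]$. Projecting the curves to the first axis shows that $\|\cM_Kw^K\|_{\cC_1}\lesssim K^{(d-1)/2}\|w^K\|_\cC=Kc_K$. Let $Q_{\le L}$ and $Q_{\ge L}$ be the partial sums of $\sum\cM_Kw^K$ over $K\le L$ and $K\ge L$. Then
\[
\|Q_{\le L}\|_{\cC_1}\lesssim L\tilde c_L,\qquad\|Q_{\ge L}\|_\cC\lesssim L^{-b}\tilde c_L,\qquad\tilde c_L=\sum_K\min\Big\{\frac KL,\Big(\frac LK\Big)^b\Big\}c_K,
\]
and $\|\tilde c\|_{\ell^2}\lesssim[Q]$.

At almost every point where $Q>0$, there is a least $L$ with $Q_{\le L}\ge Q_{\ge2L}$. Let $\Omega_L$ be the set where this value is $L$. On $\Omega_L$ we have $Q\le2Q_{\le L}$, and by minimality also $Q\le2Q_{\ge L}$. So \eqref{eq:far} and \eqref{eq:near} give
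\[
\|1_{\Omega_L}Q\cK Q1_{\Omega_M}\|\lesssim N^{-1}\tilde c_L\tilde c_M\sum_\theta\min\{\theta LM,(\theta LM)^{-b}\}\lesssim N^{-1}\tilde c_L\tilde c_M.
\]
The sets $\Omega_L$ are disjoint, so these bounds may be summed in $\ell^2$ over $L$ and $M$. This proves \eqref{eq:one}. \qed

\end{document}
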